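# Which Lie groups have finite, nontrivial representation volume?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbez, Liu, Sun and Wang proved that the volume of representations into a connected Lie group takes finitely many values and is nontrivial, provided the group has a closed cocompact semisimple subgroup. We replace this hypothesis by a necessary and sufficient condition, valid for all connected real algebraic groups and their covering groups. We also characterize local rigidity of the volume for all connected Lie groups. The method produces nilmanifolds and simply connected manifolds that receive only finitely many mapping degrees from each closed manifold.

## 1. Introduction

Let $G$ be a connected Lie group and $K$ a maximal compact subgroup, with Lie algebras $\mathfrak g$ and $\mathfrak k$. Put $X=G/K$, assume $n=\dim X\ge1$, and fix a $G$-invariant volume form $\omega$ on $X$. Throughout, $M$ is a closed connected oriented smooth $n$-manifold.

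For $\rho\colon\pi_1M\to G$, pull $\omega$ back by a smooth $\rho$-equivariant map $\widetilde M\to X$. The resulting form descends to $M$, and its integral is $\operatorname{vol}_G(M,\rho)$. Let $\operatorname{Vol}(M,G)\subset\mathbb R$ be the set of these numbers. Call $G$ *null* if $\operatorname{Vol}(M,G)=\{0\}$ for every $M$.

### Known results

Following Brooks–Goldman [BG], Reznikov [Re] and Besson–Courtois–Gallot [BCG], the most general finiteness theorem I know is this one.

**Theorem** ([DLSW, Theorem 1.1]). *If $G$ contains a closed cocompact connected semisimple subgroup, then $\operatorname{Vol}(M,G)$ is finite for every $M$, and differs from $\{0\}$ for some aspherical $M$.*

All these groups have reductive Lie algebra. Tholozan [Th] later proved local rigidity theorems for invariant forms and volumes on reductive homogeneous spaces. Suzuki [Su] expressed the volumes of Nil, Sol and Euclidean geometry as Chern–Simons invariants.

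Question 3 of [DLSW] asks which groups define nontrivial volumes. Question 2 asks whether a simply connected closed manifold $N$ can have *Property D*: for every $M$, the set of degrees of maps $M\to N$ is finite.

### New results

Consider three conditions on $G$.

* **(R)** Every derivation of $\mathfrak g$ that vanishes on $\mathfrak k$ has trace zero.
* **(Z)** Every continuous homomorphism $G\to\mathbb R$ vanishes on the centre of $G$.
* **(A)** The nilradical (largest nilpotent ideal) of $\mathfrak g$ has a basis whose structure constants are algebraic numbers.

Condition (R) implies that $G$ is unimodular (Lemma 2.1). Say that $G$ is *of algebraic type* if it is a covering group of $\mathbf G(\mathbb R)^0$ for a linear algebraic group $\mathbf G$ over $\mathbb R$.

**Theorem A.** *Let $G$ be of algebraic type. Exactly one of the following holds.*

1. *$G$ is not unimodular or fails (A). Then $G$ is null.*
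2. *$G$ satisfies (A), (R) and (Z). Then $\operatorname{Vol}(M,G)$ is finite for every $M$, and differs from $\{0\}$ for some aspherical $M$.*
3. *$G$ is unimodular and satisfies (A), but fails (R) or (Z). Then every $\operatorname{Vol}(M,G)$ is either $\{0\}$ or unbounded, and it is unbounded for some aspherical $M$.*

So the conclusion of the theorem of [DLSW] holds for such a group **if and only if** (A), (R) and (Z) hold.

The groups of [DLSW] belong to case 2. By [DLSW, Lemmas 8.4 and 8.5], their Lie algebra is reductive and $[G,G]$ is closed and cocompact. Thus $G$ covers $\operatorname{Ad}(G)\times G/[G,G]$ and is of algebraic type. Conditions (A) and (Z) are clear. Condition (R) holds because $\mathfrak k$ surjects onto $\mathfrak g/[\mathfrak g,\mathfrak g]$ (Lemma 2.2) and derivations of $[\mathfrak g,\mathfrak g]$ are traceless. Case 2 also contains groups with no semisimple part, including nilpotent ones (§7).

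**Theorem B.** *Let $G$ be any connected Lie group.*

1. *The function $\operatorname{vol}_G(M,\cdot)$ is locally constant for every $M$ if and only if $G$ is null or satisfies (R).*
2. *If (R) or (Z) fails, every $\operatorname{Vol}(M,G)$ is either $\{0\}$ or unbounded.*
3. *Suppose (R) and (Z) hold, and let $\Lambda\subset G$ be a discrete central subgroup. Then $\operatorname{vol}_G(M,\rho)$ depends only on the connected component of the image of $\rho$ in $\operatorname{Hom}(\pi_1M,G/\Lambda)$.*

Call $G$ *tame* if it covers a Lie group definable in an o-minimal expansion of the real field. Groups of algebraic type are tame, and so are simply connected completely solvable groups [COP]. Call $(X,G)$ a *maximal connected geometry* if $G$ acts effectively and lies in no larger connected Lie group acting effectively on $X$ with compact isotropy.

**Theorem C.** *If $G$ is tame and not null, then all the sets $\operatorname{Vol}(M,G)$ are finite if and only if (R) and (Z) hold. The group of every maximal connected geometry is tame, and for such a group (R) implies (Z).*

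**Theorem D.** *There is a nilmanifold of dimension $8$ with Property D. There is a simply connected closed manifold of dimension $208$ with Property D.*

Theorem A answers Question 3 of [DLSW] for groups of algebraic type. I do not determine which other groups are null, nor the finiteness criterion for non-tame groups. Theorem D answers Question 2. Its second assertion **contradicts [CMV, Theorem B]**, and Remark 7.2 locates the disagreement by an explicit computation. Theorems A–C do not depend on §7.

The main tool is Lemma 3.1, which writes the derivative of the volume as the trace of a derivation. For a fixed Lie bracket, it is an explicit form of the factorization of Fuks [Fu] combined with Poincaré duality, a combination used in [DLSW, §7]. Allowing the bracket to vary gives the necessity of (A). Condition (A), together with restriction of scalars, also appears in Machado's work on approximate lattices in nilpotent groups [Ma].

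## 2. Preliminaries

If a discrete group $\Gamma$ acts smoothly on a contractible manifold, each closed invariant form defines a class in $H^*(\Gamma;\mathbb R)$. This assignment is multiplicative and natural for equivariant maps. In particular, a homomorphism $\Gamma\to G$ has a *volume class*. For $\Gamma=\pi_1M$, its value on $[M]$ is the volume. The volume is continuous in $\rho$ [DLSW, Proposition 2.3].

Let $F$ be the field of real algebraic numbers. We use the following facts.

* **(F1)** A real analytic set has a locally finite partition into connected analytic submanifolds [Ło].
* **(F2)** A semialgebraic set is a finite union of connected smooth semialgebraic submanifolds. If the set is defined over $F$, these can be chosen over $F$, and $F$-points are dense in each of them [BCR].
* **(F3)** Every integral homology class of a path-connected space has a nonzero multiple represented by a closed connected oriented aspherical smooth manifold [Ga]. Hence, if some $\Gamma\to G$ has nonzero volume class, then some aspherical $M$ has a representation of nonzero volume.

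**Lemma 2.1.** *If $x\in\mathfrak g$ is fixed by $\operatorname{Ad}K$, then $i_x\omega$ is a $G$-invariant form on $X$, and $d\,i_x\omega=-(\operatorname{tr}\operatorname{ad}x)\,\omega$. A non-unimodular group is null and fails (R).*

*Proof.* The flow $gK\mapsto g\exp(sx)K$ is well defined and commutes with $G$. It multiplies $\omega$ by $e^{-s\operatorname{tr}\operatorname{ad}x}$, since $\operatorname{ad}x$ vanishes on $\mathfrak k$. Cartan's formula gives the first assertion.

If $G$ is not unimodular, averaging over $K$ gives a fixed vector $x$ with $\operatorname{tr}\operatorname{ad}x\ne0$. Then $\operatorname{ad}x$ violates (R). Also $\omega$ has an invariant primitive, so all volumes vanish by Stokes' theorem. ∎

**Lemma 2.2.** *Let $G$ be a closed normal subgroup of a connected Lie group $G'$, with $G'/G$ a torus. Let $K'\supset K$ be maximal compact in $G'$. Then $K'$ surjects onto $G'/G$, we have $G'/K'=X$, and $G'$ preserves $\omega$.*

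*Proof.* Since $G$ is connected, $\pi_1K'=\pi_1G'$ surjects onto $\pi_1(G'/G)$. The image of $K'$ is a subtorus, so it is all of $G'/G$. By maximality $K'\cap G=K$, whence $G'/K'=G/K$. A $G'$-invariant volume form is $G$-invariant, so it is a multiple of $\omega$. ∎

**Lemma 2.3.** *Let $\Lambda\subset G$ be discrete and central, and let $\pi$ be finitely presented. The representations $\pi\to G/\Lambda$ that lift to $G$ form an open and closed set. Any given lift extends to nearby representations, by applying smooth local sections of $G\to G/\Lambda$ to the generators.*

*Proof.* Near any representation, lift the images of the generators by local sections. The relators take values in $\Lambda$, so these values are constant on a small neighbourhood. If multiplying the lifted generators by elements of $\Lambda$ makes the relators trivial at one point of that neighbourhood, it does so at every point. ∎

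## 3. The variation formula

Let $\mathfrak g$ be an $m$-dimensional vector space with a smooth family of unimodular Lie brackets $\mu_t=[\ ,\ ]_t$. Fix $0\ne\Omega\in\Lambda^m\mathfrak g^*$. Let $P$ be a closed oriented $m$-manifold with a smooth family of $\mathfrak g$-valued $1$-forms $\theta_t$ satisfying
$$d\theta_t+\tfrac12[\theta_t,\theta_t]_t=0. \tag{1}$$
Equivalently, $\theta_t^*\colon\Lambda^*\mathfrak g^*\to\Omega^*(P)$ is a map of differential algebras, for the Chevalley–Eilenberg differential of $\mu_t$. Define
$$v(t)=\int_P\theta_t^*\Omega,\qquad D_t(x)=\int_P\dot\theta_t\wedge\theta_t^*(i_x\Omega)\in\mathfrak g .$$

**Lemma 3.1.** *We have $\operatorname{tr}D_t=\dot v(t)$ and*
$$D_t[x,y]_t-[D_tx,y]_t-[x,D_ty]_t=v(t)\,\dot\mu_t(x,y). \tag{2}$$

*Proof.* Omit $t$. Choose a basis $e_a$ with dual basis $e^a$, and write $\theta=\sum\theta^ae_a$. By the Leibniz rule, the derivative of $\theta^*\Omega$ is $\sum_a\dot\theta^a\wedge\theta^*(i_{e_a}\Omega)$. Integrating gives the trace formula.

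Put $\sigma=i_xi_y\Omega$. Unimodularity says that all Lie derivatives of $\Omega$ vanish, so Cartan's formulas give $d\sigma=i_{[x,y]}\Omega$. By Stokes' theorem,
$$\int_Pd\dot\theta\wedge\theta^*\sigma=\int_P\dot\theta\wedge\theta^*d\sigma=D[x,y].$$
Differentiating (1) gives
$$d\dot\theta=\sum_a[e_a,\dot\theta]\wedge\theta^a-\tfrac12\sum_{a,b}\dot\mu(e_a,e_b)\,\theta^a\wedge\theta^b .$$
We also have
$$e^a\wedge\sigma=x^a\,i_y\Omega-y^a\,i_x\Omega,\qquad e^a\wedge e^b\wedge\sigma=(y^ax^b-x^ay^b)\,\Omega .$$
Therefore $\int_Pd\dot\theta\wedge\theta^*\sigma=[x,Dy]-[y,Dx]+v\,\dot\mu(x,y)$. This proves (2). ∎

### Application to representations

Let $\pi=\pi_1M$, and let $\rho_t\colon\pi\to G$ be a smooth family parametrized by an interval or ball $I$. The bundle $(I\times\widetilde M\times X)/\pi\to I\times M$ has contractible fibres, so it has a smooth section. Along this section, pull back the principal $K$-bundle
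$$(I\times\widetilde M\times G)/\pi\longrightarrow(I\times\widetilde M\times X)/\pi .$$
The result is isomorphic to $I\times P$ for a principal $K$-bundle $P\to M$. The manifold $P$ is closed, and it is orientable because $K$ is connected.

The left-invariant Maurer–Cartan form of $G$ induces forms $\theta_t$ on $P$ satisfying (1). On the vertical vector field generated by $y\in\mathfrak k$, the form $\theta_t$ takes the value $y$.

Regard $\omega$ as an element of $\Lambda^n\mathfrak g^*$. Put $\Omega=\omega\wedge\kappa$, where $\kappa$ restricts on $\mathfrak k$ to a Haar volume form of total mass one. The form $\theta_t^*\omega$ is the pullback to $P$ of the form on $M$ that defines the volume. Integration over the fibres gives
$$v(t)=\operatorname{vol}_G(M,\rho_t).$$

Both $\dot\theta_t$ and $\theta_t^*\omega$ are horizontal. Their product has degree $n+1$, so it vanishes. For $y\in\mathfrak k$ we have $i_y\Omega=\pm\,\omega\wedge i_y\kappa$, and hence $D_ty=0$. We have proved:

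**Corollary 3.2.** *If $G$ is unimodular, the derivative of the volume along a smooth path of representations is the trace of a derivation of $\mathfrak g$ that vanishes on $\mathfrak k$.*

The construction of $P$ and $\theta_t$ works unchanged when the group law on the manifold $G$ varies smoothly with $t$, provided that the identity, the subgroup $K$ and its right action stay fixed. We use this in §6.

## 4. Proof of Theorem B

The preimage of $K$ in the universal cover of $G$ is connected, because $X$ is simply connected. It contains the kernel of the covering. Consequently:

* a derivation of $\mathfrak g$ vanishing on $\mathfrak k$ integrates to automorphisms of $G$ fixing $K$ pointwise;
* a Lie algebra homomorphism $\mathfrak g\to\mathbb R^j$ vanishing on $\mathfrak k$ integrates to a homomorphism $G\to\mathbb R^j$.

### Part 1

Assume (R). The set $\operatorname{Hom}(\pi,G)$ is an analytic subset of a power of $G$. By Corollary 3.2, the volume is constant on each piece of the partition (F1). It is thus continuous and locally takes finitely many values, so it is locally constant.

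Conversely, let $D$ be a derivation vanishing on $\mathfrak k$ with $\operatorname{tr}D\ne0$. The corresponding automorphisms $\alpha_s$ induce diffeomorphisms of $X$ that multiply $\omega$ by $e^{s\operatorname{tr}D}$. Composing an equivariant map with them gives
$$\operatorname{vol}_G(M,\alpha_s\circ\rho)=e^{s\operatorname{tr}D}\operatorname{vol}_G(M,\rho). \tag{3}$$
So the volume is not locally constant at any representation of nonzero volume.

### Part 2

If (R) fails, use (3). Suppose (Z) fails, and choose $\chi\colon G\to\mathbb R$ and a central element $z$ with $\chi(z)=1$. Let $\operatorname{vol}_G(M,\rho)\ne0$. Then $G$ is unimodular.

The function $\chi$ descends to $X$. By averaging, choose a $K$-fixed $x\in\mathfrak g$ with $d\chi(x)=1$. Then $\omega=d\chi\wedge i_x\omega$, and $i_x\omega$ is closed by Lemma 2.1.

Consider the representation $(\gamma,j)\mapsto\rho(\gamma)z^j$ of $\pi_1(M\times S^1)$. Let $\tau$ be the generator of $H^1(S^1)$. The classes of $d\chi$ and $i_x\omega$ have the form $a+\tau$ and $b+\tau b'$, with $a,b,b'\in H^*(M;\mathbb R)$. The volume class is therefore
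$$ab+\tau c,\qquad c=b-ab'.$$
Here $ac=ab$ is the volume class of $\rho$, which is nonzero. Integral classes span $H^1(M;\mathbb R)$, so there is $\psi\in H^1(M;\mathbb Z)$ with $\psi c\ne0$. Pulling back by $(\mathrm{id},j\psi)\colon M\to M\times S^1$ gives
$$\operatorname{vol}_G(M,\rho\,z^{j\psi})=\operatorname{vol}_G(M,\rho)+j\,\langle\psi c,[M]\rangle\qquad(j\in\mathbb Z).$$
These numbers are unbounded.

### Part 3

The abelian group $\Lambda$ is finitely generated. Embed it as a lattice in a group $C=\mathbb R^r\times T$, with $T$ a torus, and put
$$G'=(G\times C)/\{(\lambda,\lambda^{-1}):\lambda\in\Lambda\}. \tag{4}$$
Then $G'/G=C/\Lambda$ is a torus, so Lemma 2.2 applies. In particular, $\operatorname{vol}_{G'}$ extends $\operatorname{vol}_G$.

*Claim: $G'$ satisfies (R).* Let $D$ be a derivation of $\mathfrak g\oplus\mathfrak c$ vanishing on $\mathfrak k'$. Consider its blocks
$$D_1\colon\mathfrak g\to\mathfrak g,\qquad \ell\colon\mathfrak g\to\mathfrak c,\qquad D_2\colon\mathfrak c\to\mathfrak c .$$
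The block $D_1$ is a derivation vanishing on $\mathfrak k$, so it is traceless.

The block $\ell$ vanishes on $[\mathfrak g,\mathfrak g]$ and on $\mathfrak k$. It therefore integrates to a homomorphism from $G$ to the vector group $\mathfrak c$. By (Z), this homomorphism factors through $G/\Lambda=G'/C$. The resulting homomorphism $G'\to\mathfrak c$ kills the compact group $K'$. Thus $\ell(y)=0$ for all $(y,w)\in\mathfrak k'$.

For such a pair, $D(y,w)=0$ now gives $D_2w=0$. Since $\mathfrak k'$ surjects onto $\mathfrak c$, we get $D_2=0$. The claim follows.

By part 1, $\operatorname{vol}_{G'}$ is locally constant. Two lifts to $G$ of one representation into $G/\Lambda$ differ by a homomorphism $(\psi_1,\psi_2)\colon\pi\to\mathbb R^r\times T$. The compact central subgroup $T$ acts trivially on $X$, so $\psi_2$ does not affect the volume. The homomorphism $\psi_1$ can be deformed linearly to zero. Hence the two lifts have equal volume.

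By Lemma 2.3, the volume descends to a locally constant function on an open and closed subset of $\operatorname{Hom}(\pi,G/\Lambda)$. This proves part 3. ∎

## 5. Proof of Theorem C

If $G/\Lambda$ is definable, then $\operatorname{Hom}(\pi,G/\Lambda)$ is definable and has finitely many connected components. For groups of algebraic type this is just (F2). The first assertion of Theorem C follows from parts 2 and 3 of Theorem B.

For the second assertion we use the theorem of Conversano, Onshuus and Post [COP]. It implies that a connected Lie group is isomorphic to a definable one if

* its centre has finitely many components, and
* its radical has a closed normal cocompact subgroup that is simply connected and completely solvable.

Let $(X,G)$ be a maximal connected geometry. By effectiveness, $G$ has no nontrivial compact normal subgroup.

*The centre.* It has the form $Z^0\times\Lambda$, where $Z^0$ is a vector group and $\Lambda$ is discrete. The group $G'$ of (4) acts on $X$ with compact isotropy. By maximality, its image in $\operatorname{Diff}(X)$ is $G$. The image of $C$ is then a connected central subgroup containing $\Lambda$, so $\Lambda$ is trivial.

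If (Z) fails, there are therefore $\chi\colon G\to\mathbb R$ and a central vector $z\in\mathfrak g$ with $d\chi(z)=1$. The derivation $y\mapsto d\chi(y)z$ violates (R). Thus (R) implies (Z).

*The radical.* We first show that the identity component of the real Zariski closure of $\operatorname{Ad}G$ acts on $G$ by automorphisms. Embed $\mathfrak g$ in a matrix algebra by Ado's theorem. Let $\bar{\mathfrak g}$ be its algebraic hull, which normalizes $\mathfrak g$.

For $y\in\mathfrak k$, the operator $\operatorname{ad}y$ is semisimple on $\mathfrak g$. Hence the nilpotent part of the matrix $y$ centralizes $\mathfrak g$, and so also $\bar{\mathfrak g}$. It follows that the reductive algebra $\mathfrak k$ acts semisimply on $\bar{\mathfrak g}$. It acts trivially on $\bar{\mathfrak g}/\mathfrak g$, so $\bar{\mathfrak g}$ is the sum of $\mathfrak g$ and the centralizer of $\mathfrak k$. Both summands induce derivations that integrate to automorphisms of $G$, which proves the assertion.

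Let $R$ be the radical, and let $S$ be the identity component of the real Zariski closure of $\operatorname{Ad}R$. Write $S=S_1\rtimes T$, where $T$ is a compact torus and $S_1$ is the maximal connected split solvable subgroup. Both $S$ and $S_1$ are normalized by $\operatorname{Ad}G$.

By Lemma 2.2, $G\rtimes T$ acts on $X$ with compact isotropy. Maximality gives a retraction $G\rtimes T\to G$. The image $T'$ of $T$ is a torus with $\operatorname{Ad}T'=T$. It lies in $R$, because $\operatorname{Ad}^{-1}(S)$ is solvable and normal.

Let $Q$ be the identity component of $\operatorname{Ad}^{-1}(S_1)$. It is closed, normal and completely solvable, and $R=QT'$. A compact subgroup of $Q$ has trivial image in $S_1$, so it is central in $G$ and hence trivial. Thus $Q$ is simply connected, and [COP] applies. ∎

**Example 5.1.** Tameness cannot be dropped. Let $G$ be the three-dimensional Heisenberg group, with $[e_1,e_2]=e_3$, modulo $\exp(\mathbb Ze_3)$. Then $K$ is the central circle, $X=\mathbb R^2$, and (R) and (Z) hold. For each $j\in\mathbb Z$, the commuting elements $\exp(je_1)$ and $\exp(e_2)$ give a representation of $\pi_1T^2$ of volume $j$.

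## 6. Proof of Theorem A

By Lemma 2.1 and Theorems B and C, it remains to prove the following.

**Theorem 6.1.** *Let $G$ be unimodular and of algebraic type. If $G$ is not null, then (A) holds. If (A) holds, some aspherical $M$ has a representation of nonzero volume.*

### 6.1. Setup

Take $\mathbf G$ Zariski connected, with Levi decomposition $\mathbf G=\mathbf U\rtimes\mathbf L$. Then $G=U\rtimes L$, where $U=\mathbf U(\mathbb R)$ and $L$ is a connected cover of $\mathbf L(\mathbb R)^0$. Choose $K\subset L$.

The classification of connected reductive groups and their representations is the same over all real closed fields. We may therefore fix $F$-structures on $\mathbf L$ and on its representation on the *vector space* $\mathfrak u$. The bracket $\mu_0$ of $\mathfrak u$ need not be defined over $F$.

Let $\mathcal B$ be the set of $L$-invariant nilpotent Lie brackets on $\mathfrak u$. It is an algebraic set defined over $F$. For $\mu\in\mathcal B$, let $U_\mu$ be $\mathfrak u$ with the Baker–Campbell–Hausdorff product, and put $G_\mu=U_\mu\rtimes L$. These groups share the underlying manifold $\mathfrak u\times L$ and the right action of $K$. They are all unimodular, because unimodularity means that $L$ acts on $\mathfrak u$ with determinant one.

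The centre of $\mathfrak l$ acts semisimply on $\mathfrak u$. Hence the nilradical of $\mathfrak g_\mu$ is $(\mathfrak u,\mu)\oplus\mathfrak z_0$, where $\mathfrak z_0$ is the part of that centre acting trivially on $\mathfrak u$.

It follows that **(A) holds if and only if $(\mathfrak u,\mu_0)$ has a form over $F$.** To see this, let $\mathfrak h$ be any Lie algebra with centre $\mathfrak z$, and let $W$ be a complement of $\mathfrak z\cap[\mathfrak h,\mathfrak h]$ in $\mathfrak z$. Then $\mathfrak h\cong(\mathfrak h/W)\oplus W$. Any two choices of $W$ are related by an automorphism $\mathrm{id}+f$, with $f\colon\mathfrak h/[\mathfrak h,\mathfrak h]\to\mathfrak z\cap[\mathfrak h,\mathfrak h]$ linear. Since $W$ can be chosen over any field of definition, $\mathfrak h$ has an $F$-form exactly when $\mathfrak h/W$ does. Adding an abelian summand does not change $\mathfrak h/W$.

### 6.2. Nonzero volume implies (A)

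Let $\operatorname{vol}_G(M,\rho_0)\ne0$. The pairs $(\mu,\bar\rho)$ with
$$\mu\in\mathcal B,\qquad\bar\rho\in\operatorname{Hom}\bigl(\pi_1M,\ U_\mu\rtimes\mathbf L(\mathbb R)\bigr)$$
form an algebraic set defined over $F$. Decompose it as in (F2). Let $I$ be a small ball around $(\mu_0,\bar\rho_0)$ in a piece containing this point.

Applying Lemma 2.3 to the $\mathbf L$-components gives a smooth family of representations into the groups $G_\mu$, parametrized by $I$ and extending $\rho_0$. By §3, the volume is a smooth function on $I$. Shrink $I$ so that it never vanishes. Choose a smooth path in $I$ from $(\mu_0,\bar\rho_0)$ to an $F$-point $(\mu_1,\bar\rho_1)$.

Apply Lemma 3.1 to the Lie algebras $\mathfrak g_{\mu_t}$ along this path. Put $B_t=D_t/v(t)$, and solve the linear equation
$$\dot A_t=B_tA_t,\qquad A_0=\mathrm{id}.$$
By (2), the vector $w(t)=[A_tx,A_ty]_t$ satisfies $\dot w=B_tw$. Hence $[A_tx,A_ty]_t=A_t[x,y]_0$. Thus $A_1$ is an isomorphism $\mathfrak g\to\mathfrak g_{\mu_1}$. The nilradical of $\mathfrak g_{\mu_1}$ has an $F$-form, so (A) holds.

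### 6.3. Condition (A) implies nonzero volume

**Step 1: we may assume that $\mu_0$ is an $F$-point of $\mathcal B$.** We use Richardson's tangent space argument [Ri]. The orbit $O=\mathrm{GL}(\mathfrak u)\mu_0$ is an embedded submanifold of $\operatorname{Hom}(\Lambda^2\mathfrak u,\mathfrak u)$. By (A) it contains an $F$-point. So $O$ and its fixed set $O^L\subset\mathcal B$ are semialgebraic over $F$.

Let $H$ be the centralizer of $L$ in $\mathrm{GL}(\mathfrak u)$, and put $W=T_{\mu_0}O$. By complete reducibility, $W^L=\operatorname{Lie}(H)\mu_0$, and there is an $L$-equivariant linear projection $q$ onto $W$.

The map $\mu\mapsto q(\mu-\mu_0)$ is injective near $\mu_0$ in $O$, and it sends $O^L$ into $W^L$. The map $H\to W^L$, $h\mapsto q(h\mu_0-\mu_0)$, is a submersion at the identity. Therefore $H\mu_0$ contains a neighbourhood of $\mu_0$ in $O^L$. By (F2) it contains an $F$-point $\mu_1$, and $G_{\mu_1}\cong G$.

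**Step 2: the reductive part.** Put $Y=L/K$ and $p=\dim Y$. We find a closed oriented aspherical $p$-manifold, with fundamental group $\pi$, and a representation $\sigma\colon\pi\to L$ of nonzero volume whose projection takes values in $\mathbf L(F)$. If $p=0$, take a point.

The group $\mathbf L(\mathbb R)^0$ has a torsion-free cocompact lattice. Indeed, take one in its semisimple part by Borel's theorem [Bo] and Selberg's lemma, and multiply by a lattice in the split central vector group.

The preimage $\Gamma_0\subset L$ is a cocompact lattice. Its point stabilizers in $Y$ are finite, so they lie in the kernel of the covering. They therefore all equal the finite torsion subgroup of that kernel, which acts trivially on $Y$. Hence $\Gamma_0\backslash Y$ is a closed oriented manifold with the same real cohomology as $\Gamma_0$, and the volume class of $\Gamma_0$ is nonzero.

Now (F3) gives an aspherical manifold and a representation $\sigma$ of nonzero volume. By (F2), Lemma 2.3 and continuity of the volume, we can perturb $\sigma$ so that its projection takes values in $\mathbf L(F)$.

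**Step 3: restriction of scalars.** As $\pi$ is finitely generated, there are a number field $E\subset\mathbb R$ and an $E$-form $\mathfrak u_E$ of the Lie algebra $\mathfrak u$ that is preserved by $\pi$. Put
$$\Delta=\exp(\mathfrak u_E),\qquad\Gamma=\Delta\rtimes\pi .$$
The inclusion $\Delta\subset U$ and $\sigma$ define a homomorphism $\Gamma\to G$.

Write $E\otimes_{\mathbb Q}\mathbb R=\mathbb R\times E'$, where the first factor is the given embedding. Correspondingly, $\mathfrak u_E\otimes_{\mathbb Q}\mathbb R=\mathfrak u\oplus\mathfrak u'$. Let $U'$ be the simply connected group of $\mathfrak u'$.

The group $\Gamma$ acts on $Y$ through $\pi$. It acts on $U$ and $U'$, with $\Delta$ acting by left translations and $\pi$ by automorphisms. Elements of $\pi$ have determinant one on $\mathfrak u_E$, hence on $\mathfrak u$ and $\mathfrak u'$. All three actions thus preserve volume forms, and these define classes
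$$c_Y,\ c_U,\ c_{U'}\in H^*(\Gamma;\mathbb R).$$
The map $G/K\to G/UK\times G/L=Y\times U$ is a $G$-equivariant diffeomorphism. So the volume class of $\Gamma\to G$ is a nonzero multiple of $c_Yc_U$.

Let $d=\dim(U\times U')$. By Malcev's theory, $\Delta$ is an increasing union of cocompact lattices of $U\times U'$. Each inclusion between these lattices induces an isomorphism on $H_d(\,\cdot\,;\mathbb R)$, and homology commutes with increasing unions. Hence $H^j(\Delta;\mathbb R)=0$ for $j>d$, and $H^d(\Delta;\mathbb R)$ is a line spanned by the restriction of $c_Uc_{U'}$. In particular, $\pi$ acts trivially on this line.

In the Hochschild–Serre spectral sequence of $\Delta\to\Gamma\to\pi$, the term $E_2^{i,j}$ vanishes if $i>p$ or $j>d$. Therefore
$$H^{p+d}(\Gamma;\mathbb R)\cong H^p(\pi;\mathbb R)\otimes H^d(\Delta;\mathbb R).$$
By multiplicativity, $c_Yc_Uc_{U'}$ corresponds to the volume class of $\sigma$ tensored with a generator. It is nonzero, so $c_Yc_U\ne0$. Applying (F3) completes the proofs of Theorems 6.1 and A. ∎

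## 7. Proof of Theorem D

### 7.1. Nilmanifolds

Simply connected nilpotent groups are of algebraic type. Their centres are connected, so (R) implies (Z), as in §5. All three cases of Theorem A occur among them.

* There are uncountably many real nilpotent Lie algebras up to isomorphism, and only countably many satisfy (A). The others give unimodular null groups.
* The group $\mathbb R^n$ is in case 3.
* Dixmier and Lister [DL] constructed an $8$-dimensional nilpotent Lie algebra with integer structure constants, all of whose derivations are nilpotent. Its group $G$ is in case 2.

This last group has a cocompact lattice $\Gamma$ by Malcev's criterion. Put $N=\Gamma\backslash G$. For every $f\colon M\to N$, the number $\deg(f)\operatorname{vol}(N)$ lies in the finite set $\operatorname{Vol}(M,G)$. Thus $N$ has Property D. The same argument applies to every closed manifold $\Gamma\backslash X$ with $\Gamma\subset G$, whenever $G$ is tame and satisfies (R) and (Z).

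### 7.2. Simply connected manifolds

We replace the Chevalley–Eilenberg algebra by a Sullivan model.

**Theorem 7.1.** *Let $N$ be a simply connected closed oriented smooth $n$-manifold, with real minimal model $A=(\Lambda V,d)$. Suppose that every degree-zero derivation of $A$ commuting with $d$ acts as zero on $H^n(A)$. Then $N$ has Property D.*

*Proof.* Fix a quasi-isomorphism $m\colon A\to\Omega^*(N)$ and a cocycle $\nu\in A^n$ with $\int_Nm(\nu)=1$. For a morphism of differential graded algebras $\varphi\colon A\to\Omega^*(M)$, put $\deg\varphi=\int_M\varphi(\nu)$. Since $\deg f=\deg(f^*\circ m)$, it suffices to show that $\deg\varphi$ takes finitely many values.

Choose a homogeneous basis $v_1,v_2,\dots$ of $V$, ordered by degree. Then $dv_i$ involves only earlier generators, and only finitely many $v_i$ have degree at most $n$.

**Step 1: the degree is constant along smooth paths $\varphi_t$.** Let $\mathcal D=A\otimes\delta V$ be the module of Kähler differentials of $A$. Its universal derivation $\delta\colon A\to\mathcal D$ has degree zero and commutes with $d$. The differential $A$-module $\mathcal D$ is semifree, since $d(\delta v_i)$ involves only the $\delta v_j$ with $j<i$.

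Fix $t$, and make $\Omega^*(M)$ an $A$-module through $\varphi=\varphi_t$. The derivation $\dot\varphi$ factors as $\Phi\circ\delta$, for a map of differential $A$-modules $\Phi\colon\mathcal D\to\Omega^*(M)$.

Define a differential $A$-module $A^\vee$ by
$$(A^\vee)^j=(A^{n-j})^*,\qquad(c\lambda)(a)=\lambda(ac),\qquad(d\lambda)(a)=-(-1)^{|a|}\lambda(da).$$
By Stokes' theorem, the formulas
$$I_M(\beta)(a)=\int_M\varphi(a)\wedge\beta,\qquad I_N(b)(a)=\int_Nm(ab)$$
define maps of differential modules $I_M\colon\Omega^*(M)\to A^\vee$ and $I_N\colon A\to A^\vee$. Poincaré duality for $N$ says that $I_N$ is a quasi-isomorphism.

Maps from a semifree module lift through quasi-isomorphisms up to homotopy [FHT, Proposition 6.4]. So there is a map of differential modules $\Psi\colon\mathcal D\to A$ with $I_N\Psi$ homotopic to $I_M\Phi$. Then $D=\Psi\circ\delta$ is a degree-zero derivation of $A$ commuting with $d$.

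Since $\delta\nu$ is a cocycle, $I_N\Psi(\delta\nu)-I_M\Phi(\delta\nu)$ is a coboundary in $A^\vee$. Coboundaries vanish on $1\in A$. Hence
$$\frac{d}{dt}\deg\varphi_t=\int_M\dot\varphi(\nu)=\int_Nm(D\nu)=0 .$$

**Step 2: normalization.** Choose a graded splitting $\Omega^*(M)=d\Omega^*(M)\oplus H\oplus C$, where the first two summands make up the closed forms. Then $H$ is finite-dimensional. Call $\varphi$ *normalized* if $\varphi(V)\subset H\oplus C$. We show that every morphism $\varphi_0$ has the same degree as a normalized one.

Given a linear map $s\colon V\to\Omega^*(M)$ of degree $-1$, define algebra maps $\varphi_t$ recursively by
$$\varphi_t(v_i)=\varphi_0(v_i)+t\,ds(v_i)+\int_0^ts_u(dv_i)\,du .$$
Here $s_u$ is the $\varphi_u$-derivation of degree $-1$ extending $s$. All these expressions are polynomial in $t$.

Suppose that $\varphi_t$ commutes with $d$, and $\dot\varphi_t=ds_t+s_td$, on the algebra generated by $v_1,\dots,v_{i-1}$. Then $d\varphi_t(v_i)-\varphi_t(dv_i)$ has derivative zero, so it vanishes. Both identities extend to the algebra generated by $v_1,\dots,v_i$, the second because both of its sides are $\varphi_t$-derivations. By induction, $\varphi_t$ is a path of morphisms of constant degree.

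The integral in the formula for $\varphi_1(v_i)$ depends only on the $s(v_j)$ with $j<i$. We can therefore choose each $s(v_i)$ in turn to cancel the exact component of $\varphi_1(v_i)$. Then $\varphi_1$ is normalized.

**Step 3: finiteness.** Let $e\colon\Omega^*(M)\to C$ invert $d$ on exact forms and vanish on $H\oplus C$. A normalized morphism satisfies
$$\varphi(v_i)=h_i+e\bigl(\varphi(dv_i)\bigr),\qquad h_i\in H^{|v_i|}.$$
Conversely, this recursion defines an algebra map $\varphi_h$ for each $h=(h_i)$ in the finite-dimensional space $\bigoplus_iH^{|v_i|}$. For every $a\in A$, the form $\varphi_h(a)$ is a polynomial in $h$ whose coefficients are smooth forms.

The condition that $\varphi_h$ commute with $d$ thus defines a real algebraic set. By (F2), this set is a finite union of connected smooth manifolds. By Step 1, the degree is constant on each of them. ∎

**The example.** Consider the Arkowitz–Lupton algebra [AL] with generators $x_1,x_2,y_1,y_2,y_3,z$ of degrees $8,10,33,35,37,119$. Put $\alpha=x_1y_2-x_2y_1$ and $\beta=x_1y_3-x_2y_2$. The differential is
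$$dx_i=0,\quad dy_1=x_1^3x_2,\quad dy_2=x_1^2x_2^2,\quad dy_3=x_1x_2^3,\quad dz=x_1^4\alpha\beta+x_1^{15}+x_2^{12}.$$
This is the minimal model of a simply connected closed smooth manifold $N$ of dimension $208$ ([AL, §5]; [CL, Appendices I and II]).

Let $D$ be a degree-zero derivation commuting with $d$. The degrees force
$$Dx_1=ax_1,\qquad Dx_2=bx_2,\qquad Dy_j=\bigl((4-j)a+jb\bigr)y_j,\qquad Dz=cz+w,$$
where $w$ is a polynomial in the $x_i$ and $y_j$. Modulo the ideal $(x_1x_2)$, we have $dw\equiv0$ and
$$dz\equiv x_1^6y_2y_3+x_1^{15}+x_2^{12}.$$
So $D\,dz=d\,Dz$ gives $9a+5b=15a=12b=c$, and hence $a=b=c=0$. Then $D^2=0$, so $D$ acts as zero on the line $H^{208}$. By Theorem 7.1, $N$ has Property D. This completes the proof of Theorem D. ∎

As explained in [CL, §7] and [CMV, §1], such a manifold yields a finite functorial seminorm on singular homology that is nonzero on a simply connected space. The existence of such a seminorm is a question of Gromov.

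**Remark 7.2 (the conflict with [CMV]).** Theorem B of [CMV] lists this example as failing Property D. Put $P_0=x_1^{15}+x_2^{12}$ and $P_1=x_1^4\alpha\beta$, and work in the Kähler differentials of $\Lambda(x_i,y_j)$. For the fundamental class $[x_1^{26}]=[x_1^{11}P_0]$, hypothesis (3) of the criterion in [CMV, §4] requires that $x_1^{11}\delta P_1$ not lie in the ideal generated by $P_0$, $P_1$ and $\delta P_0$, modulo coboundaries. This hypothesis fails.

Indeed, the element
$$\xi=(\delta\alpha)\beta+x_2(\delta y_1)\beta-x_1(\delta y_3)\alpha+(x_2y_1y_3-4x_1y_2y_3)\,\delta x_1+(4x_2y_1y_2-x_1y_1y_3)\,\delta x_2$$
is a cocycle. Give $x_1,x_2,y_j$ the weights $(1,0),(0,1),(4-j,j)$. In weight $(20,5)$, inverting $x_1$ does not change the complex. After inverting $x_1$, setting $x_2,y_1,\delta x_2,\delta y_1$ to zero is a quasi-isomorphism. This map kills the cocycle
$$x_1^{15}\xi-x_1^{15}\delta(\alpha\beta)+5x_1^{14}\alpha\beta\,\delta x_1,$$
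which is therefore exact. Symmetrically, $x_2^{12}\xi-5x_2^{11}\alpha\beta\,\delta x_2$ is exact. Adding the two gives, modulo coboundaries,
$$x_1^{11}\delta P_1\equiv P_0\,\xi+\tfrac{61}{4}\,x_1^{10}P_1\,\delta x_1-\tfrac5{12}\,\alpha\beta\,\delta P_0 .$$
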